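\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[left=1.4in,right=1.4in,top=1.4in,bottom=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title[Sums of rank correlations]{A short proof of asymptotic normality for sums of rank correlations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leung and Drton showed that three types of sums of pairwise rank correlations among $m$ independent continuous variables are asymptotically normal whenever $m$ and the sample size $n$ both tend to infinity. We give a short, self-contained proof of their theorem. The original argument controls the dependence among the summands by a separate combinatorial analysis for each type of sum. We replace these analyses by one bound, which holds because symmetry under relabeling of the observations forces the eigenvalues of a covariance matrix to have large multiplicity. What remains is a single count, giving all required moments for one pair of variables, and a Taylor expansion of the characteristic function.
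\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that $n$ independent observations are made of a random vector $(X^{(1)},\dots,X^{(m)})$ with continuous margins, and that the hypothesis to be tested is
\begin{equation}\label{eq:H0}
H_0:\ X^{(1)},\dots,X^{(m)}\text{ are mutually independent}.
\end{equation}
When weak dependence is expected in many pairs, it is sensible to add up a measure of association over all $\binom m2$ pairs. Our subject is the null distribution of such sums as $m,n\to\infty$, with no restriction on the relative size of $m$ and $n$.

For Gaussian data, \citet{Schott} used a martingale central limit theorem to treat the sum of squared Pearson correlations. \citet{Zhou} obtained a normal limit for Spearman's rho. \citet[Theorem~4.1]{LD} proved a general result for rank-based U-statistics with order of degeneracy one or two, such as Kendall's tau and the sign covariance of \citet{BD}. It covers the sum of the correlations, the sum of their squares, and an unbiased version of the latter. Later work has considered sums built from distance covariances \citep{YZS}, empirical copulas \citep{BP} and Chatterjee's coefficient \citep{Xia}. \citet{ZWF} treat even powers of rank correlations. For U-statistics they appeal to a general limit theorem for $L_q$-type statistics, under added assumptions that include a growth condition on $m$. We know of no proof of the full theorem of Leung and Drton other than the original one.

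The main difficulty in that proof is to show that certain conditional variances concentrate. As in the central limit theorem of \citet{Hall} for degenerate U-statistics, this comes down to bounding
\begin{equation}\label{eq:cycle}
\E\big[f^{(13)}f^{(23)}f^{(14)}f^{(24)}\big],
\end{equation}
where $f^{(pq)}$ is the standardized summand for the variables $p$ and $q$. Leung and Drton expand \eqref{eq:cycle} into products of up to eight kernels in four variables. For each of the three statistics they then show that the leading terms cancel or vanish, using an assumption on the conditional expectations of the kernel.

We do not expand \eqref{eq:cycle}. It is the sum of the squared eigenvalues of a positive semidefinite matrix of trace one, and this matrix commutes with relabeling of the observations. Its largest eigenvalue therefore has multiplicity at least of order $n$, which makes \eqref{eq:cycle} $O(1/n)$ for all three statistics at once. The device of playing multiplicity against the trace is due to \citet{SX}. It was used by \citet{Gowers} to count four-cycles in quasirandom groups, and Lemma~\ref{lem:cov} below is a variant of the resulting convolution inequality; see also \citet{BNP}. To our knowledge it has not been applied to the present problem.

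Section~\ref{sec:rank} sets up the rank correlations and states this bound. Section~\ref{sec:stats} defines the statistics and gives their moments for one pair of variables. The theorem is stated and proved in Section~\ref{sec:null}, and Section~\ref{sec:disc} compares the argument with earlier ones. The two lemmas are proved in the appendices. Beyond finite-dimensional linear algebra and elementary probability, we use only L\'evy's continuity theorem.

\subsection{Notational convention}
All expectations are taken under $H_0$. Let $X^{(p)}_i$ be the $i$-th observation of $X^{(p)}$, and let $\bR^{(p)}$ be the vector of ranks of $X^{(p)}_1,\dots,X^{(p)}_n$. Then $\bR^{(1)},\dots,\bR^{(m)}$ are independent and uniform on the symmetric group $\Sn$. For $x,\pi\in\Sn$, the product $x\pi$ is the vector $(x_{\pi(1)},\dots,x_{\pi(n)})$. For a function $f$ on $\Sn\times\Sn$, we write $f^{(pq)}=f(\bR^{(p)},\bR^{(q)})$. The family of $k$-element subsets of $\{1,\dots,n\}$ is $\mathcal P(n,k)$, and $a_n\sim b_n$ means $a_n/b_n\to1$.

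\section{Rank correlations as invariant functions}\label{sec:rank}

Fix a bounded symmetric kernel $h:(\mathbb R^2)^k\to\mathbb R$, $k\ge2$. We assume that it is \emph{rank-based}, meaning that its value is unchanged if each coordinate is replaced by its rank among the corresponding coordinates of the $k$ arguments. For $\bi\in\mathcal P(n,k)$ and $x,y\in\Sn$, put $h_\bi(x,y)=h\big((x_i,y_i)_{i\in\bi}\big)$. Then
\[
H_\bi:=h_\bi^{(12)}=h\big((\xi_i)_{i\in\bi}\big),\qquad\text{where }\xi_i=(X_i^{(1)},X_i^{(2)})\text{ are i.i.d.}
\]
The kernel is taken to be centered, so that $\E[H_\bi]=0$.

Let $\zeta_c=\E[H_\bi H_\bj]$, where $|\bi\cap\bj|=c$. The \emph{order of degeneracy} $d$ is the least $c$ with $\zeta_c>0$. Conditioning on the common observations shows that $\zeta_c$ is the second moment of the conditional expectation of $H_\bi$ given $c$ of its arguments. Hence
\begin{equation}\label{eq:degen}
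\E[H_\bi\mid \xi_j,\ j\in\bj]=0\qquad\text{whenever }\bj\subset\bi\text{ and }|\bj|<d.
\end{equation}
For $d=2$ we also need $\eta=\E[H_{\bi^1}H_{\bi^2}H_{\bi^3}H_{\bi^4}]$, where cyclically consecutive sets share exactly one index and $\bi^1\cap\bi^3=\bi^2\cap\bi^4=\emptyset$. Given the two observations indexed by $\bi^2\cap\bi^3$ and $\bi^4\cap\bi^1$, the products $H_{\bi^1}H_{\bi^2}$ and $H_{\bi^4}H_{\bi^3}$ are i.i.d. Thus $\eta\ge0$. The constants $\zeta_c$ and $\eta$ depend on $h$ only.

Two properties of statistics built from $h$ will matter. Call $f:\Sn\times\Sn\to\mathbb R$ \emph{invariant} if $f(x\pi,y\pi)=f(x,y)$ for all $x,y,\pi$. In that case $f(x,y)=f(xy^{-1},\mathrm{id})$, so
\begin{equation}\label{eq:law}
f(x,\bR^{(q)})\ \text{ and }\ f(\bR^{(p)},y)\ \text{ have the law of }f^{(12)}\text{ for all fixed }x,y.
\end{equation}
Call a function of $x\in\Sn$ \emph{$r$-local} if it is a sum of functions that each depend on at most $r$ entries of $x$; the term is borrowed from \citet{HR}. We say that $f$ is $r$-local if $f(\cdot,y)$ is $r$-local for every $y$. We do not require $f(x,y)=f(y,x)$.

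\begin{lemma}\label{lem:cov}
Let $n\ge2$, and let $f$ be invariant and $r$-local, with $f^{(12)}$ of mean zero and variance one. Define $\gamma(x,x')=\E\big[f(x,\bR^{(1)})f(x',\bR^{(1)})\big]$. Then
\[
\E\big[(\gamma^{(12)})^2\big]\le\frac{r}{\lfloor n/2\rfloor}.
\]
\end{lemma}

The left-hand side equals \eqref{eq:cycle}. The proof is in Appendix~\ref{app:cov}.

\section{Test statistics and their moments}\label{sec:stats}

For $n\ge2k$, define functions on $\Sn\times\Sn$ by
\[
U=\binom nk^{-1}\sum_{\bi}h_\bi,\qquad
W=\binom nk^{-1}\binom{n-k}k^{-1}\sum_{\bi\cap\bj=\emptyset}h_\bi h_\bj,
\]
where $\bi$ and $\bj$ range over $\mathcal P(n,k)$. Thus $U^{(pq)}$ is the rank correlation of the variables $p$ and $q$, and $W^{(pq)}$ is the U-statistic of degree $2k$ that estimates the square of its mean without bias. With $\mu=\E[(U^{(12)})^2]$, the statistics of \citet{LD} are
\[
S_h=\sum_{p<q}\big\{(U^{(pq)})^2-\mu\big\},\qquad
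T_h=\sum_{p<q}W^{(pq)},\qquad
Z_h=\sum_{p<q}U^{(pq)}.
\]
Each of the functions $U^2-\mu$, $W$ and $U$ is invariant, because $h$ is symmetric. Each is $2k$-local, being a linear combination of constants, kernels and products of two kernels. Each has mean zero; for $W$ this holds because $H_\bi$ and $H_\bj$ are independent when $\bi\cap\bj=\emptyset$.

\begin{lemma}\label{lem:mom}
Let $d\in\{1,2\}$ and $a=\binom kd^2d!\,\zeta_d$. Let $b=0$ if $d=1$, and $b=16\binom k2^4\eta$ if $d=2$. As $n\to\infty$,
\[
n^d\mu\to a,\qquad
n^{2d}\,\E\big[(U^{(12)})^4\big]\to3a^2+3b,\qquad
n^{2d}\,\E\big[(W^{(12)})^2\big]\to2a^2+b.
\]
Moreover, $\E[(U^{(12)})^8]$ and $\E[(W^{(12)})^4]$ are $O(n^{-4d})$.
\end{lemma}

All five assertions come from one count, given in Appendix~\ref{app:mom}.

\section{Asymptotic null distributions}\label{sec:null}

The following is Theorem~4.1 of \citet{LD}. Their Assumption~2.2 on the kernel is left out, because the proof does not use it.

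\begin{theorem}\label{thm:main}
Let $h$ be a bounded, symmetric, centered, rank-based kernel of degree $k$ with order of degeneracy $d\in\{1,2\}$. Under $H_0$, as $m,n\to\infty$, each of the following converges in distribution to $\mathcal N(0,1)$: for $d=1$,
\[
\frac{nS_h}{k^2m\zeta_1},\qquad\frac{nT_h}{k^2m\zeta_1},\qquad\frac{\sqrt{2n}\,Z_h}{km\sqrt{\zeta_1}},
\]
and for $d=2$,
\[
\frac{n^2S_h}{2m\binom k2^2\sqrt{\zeta_2^2+6\eta}},\qquad
\frac{n^2T_h}{2m\binom k2^2\sqrt{\zeta_2^2+2\eta}},\qquad
\frac{nZ_h}{m\binom k2\sqrt{\zeta_2}}.
\]
\end{theorem}

\begin{proof}
\emph{Standardization.} Let $F$ be $U^2-\mu$, $W$ or $U$, and let $\sigma^2$ be the variance of $F^{(12)}$. Recall that $a>0$ and $b\ge0$. By Lemma~\ref{lem:mom}, in the three cases respectively,
\[
\sigma^2\sim(2a^2+3b)\,n^{-2d},\qquad\sigma^2\sim(2a^2+b)\,n^{-2d},\qquad\sigma^2\sim a\,n^{-d}.
\]
For $d=1$ the three constants are $2k^4\zeta_1^2$, $2k^4\zeta_1^2$ and $k^2\zeta_1$. For $d=2$ they are $8\binom k2^4(\zeta_2^2+6\eta)$, $8\binom k2^4(\zeta_2^2+2\eta)$ and $2\binom k2^2\zeta_2$. So in all six cases the theorem divides the statistic by a quantity asymptotic to $\sigma\binom m2^{1/2}$. With $f=F/\sigma$, it remains to prove that
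\begin{equation}\label{eq:clt}
\binom m2^{-1/2}\sum_{p<q}f^{(pq)}\ \Longrightarrow\ \mathcal N(0,1).
\end{equation}
The function $f$ satisfies the hypotheses of Lemma~\ref{lem:cov} with $r=2k$. Its fourth moment $\kappa=\E[(f^{(12)})^4]\ge1$ is bounded in $n$, by Lemma~\ref{lem:mom} and the inequality $(U^2-\mu)^4\le U^8+\mu^4$. Nothing else about $f$ is used below.

\smallskip
\emph{Increments.} Let $D_q=\sum_{p<q}f^{(pq)}$, and let $\mathcal F_q$ be generated by $\bR^{(1)},\dots,\bR^{(q)}$. By \eqref{eq:law},
\[
\E[D_q\mid\mathcal F_{q-1}]=0,\qquad
\E[D_q^2\mid\mathcal F_{q-1}]=q-1+\Delta_q,\qquad
\Delta_q:=2\sum_{p<p'<q}\gamma^{(pp')}.
\]
Again by \eqref{eq:law}, averaging $\gamma$ over either argument gives zero. Two distinct terms of $\Delta_q$ are therefore orthogonal, since some rank vector occurs in only one of them. With $\varepsilon=(r/\lfloor n/2\rfloor)^{1/2}$, Lemma~\ref{lem:cov} gives
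\begin{equation}\label{eq:delta}
\E|\Delta_q|\le\big(\E[\Delta_q^2]\big)^{1/2}\le2m\varepsilon.
\end{equation}
Given $\bR^{(q)}$, the terms of $D_q$ are i.i.d.\ with the law of $f^{(12)}$, by \eqref{eq:law}. Hence $\E[D_q^4]=(q-1)\kappa+3(q-1)(q-2)\le3\kappa m^2$, and
\begin{equation}\label{eq:third}
\E|D_q|^3\le(3\kappa m^2)^{3/4}\le3\kappa m^{3/2}.
\end{equation}

\smallskip
\emph{Characteristic function.} Fix $t\in\mathbb R$ and let $m\ge\max(2,t^2)$. Put
\[
u=t\binom m2^{-1/2},\qquad
\psi_q=\E\big[e^{\mathrm iu(D_1+\dots+D_q)}\big],\qquad
\alpha_q=1-\frac{u^2(q-1)}2.
\]
Then $|u|\le2|t|/m$, $\psi_1=1$, and $0\le1-\alpha_q\le t^2/m\le1$ for $q\le m$. Expand $e^{\mathrm iuD_q}$ by means of $|e^{\mathrm iz}-1-\mathrm iz+z^2/2|\le|z|^3/6$ and condition on $\mathcal F_{q-1}$. With \eqref{eq:delta} and \eqref{eq:third}, this yields
\[
|\psi_q-\alpha_q\psi_{q-1}|\le\frac{u^2}2\,\E|\Delta_q|+\frac{|u|^3}6\,\E|D_q|^3
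\le\frac1m\left(4t^2\varepsilon+\frac{4|t|^3\kappa}{\sqrt m}\right).
\]
Since $0\le\alpha_q\le1$, iteration gives
\[
\Big|\psi_m-\prod_{q=2}^m\alpha_q\Big|\le4t^2\varepsilon+\frac{4|t|^3\kappa}{\sqrt m}\longrightarrow0.
\]
The numbers $1-\alpha_q$ sum to $t^2/2$ and are uniformly $O(1/m)$, so the product tends to $e^{-t^2/2}$. L\'evy's continuity theorem now gives \eqref{eq:clt}.
\end{proof}

\section{Discussion}\label{sec:disc}

We have kept two ideas from \citet{LD}. One is to reveal the variables one at a time, which goes back to \citet{Schott}. The other is to sort products of kernels by the overlaps of their index sets, as in classical U-statistic theory \citep[Chapter~5]{Serfling}; the matchings and four-cycles of Appendix~\ref{app:mom} also appear in their calculations. The telescoping of characteristic functions is the standard one from proofs of central limit theorems.

The savings are threefold. First, Lemma~\ref{lem:cov} replaces their Lemmas~B.2--B.4, so that no product of kernels involving more than two variables is ever expanded. Second, treating $W$ as $U^2$ with the overlapping terms deleted lets one count replace their Lemmas~3.1, 3.2 and~B.1, with no need to study the induced kernel of degree $2k$. Third, each conditional variance concentrates on its own by \eqref{eq:delta}, so a Taylor expansion replaces the martingale central limit theorem and their Lemmas~E.1 and~E.2.

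The proof establishes \eqref{eq:clt} for any sequence of standardized invariant functions that have bounded fourth moments and are $r$-local with $r=o(n)$. A related limit theorem, for functions of inner products of uniform points on a sphere, is proved by \citet{JP} using martingales. Locality cannot simply be dropped. The function $f(x,y)=\sgn(x)\sgn(y)$ has all the other properties, yet the left-hand side of \eqref{eq:clt} then converges to $(\chi_1^2-1)/\sqrt2$.

\appendix

\section{Proof for Section~\ref{sec:rank}}\label{app:cov}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $M$ be the $n!\times n!$ matrix with entries $f(x,y)/n!$. The positive semidefinite matrix $C=MM^\top$ has entries $\gamma(x,x')/n!$, so $\tr C=1$ and $\tr C^2=\E[(\gamma^{(12)})^2]$. Let $\lambda>0$ be its largest eigenvalue and $V$ the corresponding eigenspace, regarded as a space of functions on $\Sn$. Then
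\[
\tr C^2\le\lambda\tr C=\lambda\le\frac1{\dim V},
\]
and it suffices to show that $r\dim V\ge\ell:=\lfloor n/2\rfloor$.

The space $V$ lies in the span of the columns $f(\cdot,y)$. Its members are thus $r$-local and, by \eqref{eq:law}, have mean zero. Since $\gamma$ is invariant, the operators $(A_\pi\phi)(x)=\phi(x\pi)$ commute with $C$ and map $V$ onto itself. Let $A_1,\dots,A_\ell$ be the operators of the disjoint transpositions $(1\;2),\dots,(2\ell-1\;\,2\ell)$. These are commuting involutions, so $V$ has a basis in which every member $\phi$ satisfies $A_j\phi=\pm\phi$ for all $j$. We count the pairs $(j,\phi)$ with $A_j\phi=-\phi$.

\emph{Each $j$ occurs at least once.} Otherwise $A_j$ is the identity on $V$, and so is every conjugate $A_\pi A_jA_\pi^{-1}$. Then all transpositions, and hence all permutations, act trivially on $V$. So $V$ consists of constants with mean zero, contradicting $V\ne\{0\}$.

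\emph{Each $\phi$ occurs at most $r$ times.} Suppose that $A_j\phi=-\phi$ for all $j$ in a set $J$ of size $r+1$. Then $\prod_{j\in J}(I-A_j)$ maps $\phi$ to $2^{r+1}\phi\neq0$. But this operator annihilates every function of at most $r$ entries, because one of the $r+1$ disjoint transpositions moves none of those entries. It therefore annihilates the $r$-local function $\phi$, a contradiction.

The number of pairs is thus at least $\ell$ and at most $r\dim V$.
\end{proof}

\section{Proof for Section~\ref{sec:stats}}\label{app:mom}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Let $s$ be even. The moment $\E[(U^{(12)})^s]$ is the average of
\begin{equation}\label{eq:prod}
\E[H_{\bi^1}\cdots H_{\bi^s}]
\end{equation}
over all tuples $(\bi^1,\dots,\bi^s)\in\mathcal P(n,k)^s$. The moment $\E[(W^{(12)})^{s/2}]$ is the average over those tuples with $\bi^1\cap\bi^2=\dots=\bi^{s-1}\cap\bi^s=\emptyset$. In both cases the number of tuples is asymptotic to $(n^k/k!)^s$.

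Let $\nu_i$ be the number of the sets that contain the index $i$, and call $i$ \emph{shared} if $\nu_i\ge2$. If some set has fewer than $d$ shared indices, then \eqref{eq:prod} vanishes: integrate out the unshared observations of that set and use \eqref{eq:degen}. Otherwise,
\begin{equation}\label{eq:union}
sk-|\bi^1\cup\dots\cup\bi^s|=\sum_{i\text{ shared}}(\nu_i-1)\ \ge\ \frac12\sum_{i\text{ shared}}\nu_i\ \ge\ \frac{sd}2.
\end{equation}
There are $O(n^v)$ tuples whose union has size $v$, and $h$ is bounded. Hence both moments are $O(n^{-sd/2})$, which for $s=8$ is the last assertion of the lemma. Moreover, only tuples with equality throughout \eqref{eq:union} contribute to this order.

Equality means that every set has exactly $d$ shared indices, each lying in exactly two sets. Such a tuple defines a loopless $d$-regular multigraph $G$ on $\{1,\dots,s\}$, with $g_{jl}=|\bi^j\cap\bi^l|$ edges between $j$ and $l$. By the symmetry of $h$, the value $e(G)$ of \eqref{eq:prod} depends only on $G$. To specify a tuple with graph $G$ is to choose disjoint sets of sizes $g_{jl}$, $j<l$, and $s$ further disjoint sets of size $k-d$. The number of choices is asymptotic to $n^{sk-sd/2}/\{(k-d)!^s\prod_{j<l}g_{jl}!\}$. Therefore
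\begin{equation}\label{eq:graphs}
n^{sd/2}\,\E\big[(U^{(12)})^s\big]\longrightarrow\sum_G\left(\frac{k!}{(k-d)!}\right)^s\frac{e(G)}{\prod_{j<l}g_{jl}!}.
\end{equation}
The same formula holds for $\E[(W^{(12)})^{s/2}]$, with the sum restricted to graphs having $g_{12}=\dots=g_{s-1,s}=0$.

For $s=2$ the only graph is a $d$-fold edge. It has $e(G)=\zeta_d$ and contributes $a$ to \eqref{eq:graphs}. For $s=4$ there are three perfect matchings with $d$-fold edges, each having $e(G)=\zeta_d^2$ and contributing $a^2$. The only other graphs arise when $d=2$. They are the three four-cycles, each having $e(G)=\eta$ and contributing $k^4(k-1)^4\eta=b$. The total is $3a^2+3b$. The restriction $g_{12}=g_{34}=0$ leaves two matchings and one four-cycle, for a total of $2a^2+b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Babai et~al.(2008)]{BNP}
Babai, L., Nikolov, N. and Pyber, L. (2008). Product growth and mixing in finite groups. In \emph{Proc.\ 19th ACM--SIAM Symposium on Discrete Algorithms}, 248--257.

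\bibitem[Bergsma and Dassios(2014)]{BD}
Bergsma, W. and Dassios, A. (2014). A consistent test of independence based on a sign covariance related to Kendall's tau. \emph{Bernoulli} 20, 1006--1028.

\bibitem[B\"ucher and Pakzad(2022)]{BP}
B\"ucher, A. and Pakzad, C. (2022). Testing for independence in high dimensions based on empirical copulas. arXiv:2204.01803.

\bibitem[Gowers(2008)]{Gowers}
Gowers, W.~T. (2008). Quasirandom groups. \emph{Combin.\ Probab.\ Comput.} 17, 363--387.

\bibitem[Hall(1984)]{Hall}
Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J.\ Multivariate Anal.} 14, 1--16.

\bibitem[Hamaker and Rhoades(2022)]{HR}
Hamaker, Z. and Rhoades, B. (2022). Characters of local and regular permutation statistics. arXiv:2206.06567.

\bibitem[Jiang and Pham(2025)]{JP}
Jiang, T. and Pham, T. (2025). Detecting non-uniform patterns on high-dimensional hyperspheres. arXiv:2506.00444.

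\bibitem[Leung and Drton(2018)]{LD}
Leung, D. and Drton, M. (2018). Testing independence in high dimensions with sums of rank correlations. \emph{Ann.\ Statist.} 46, 280--307. Results are numbered as in arXiv:1501.01732.

\bibitem[Sarnak and Xue(1991)]{SX}
Sarnak, P. and Xue, X. (1991). Bounds for multiplicities of automorphic representations. \emph{Duke Math.\ J.} 64, 207--227.

\bibitem[Schott(2005)]{Schott}
Schott, J.~R. (2005). Testing for complete independence in high dimensions. \emph{Biometrika} 92, 951--956.

\bibitem[Serfling(1980)]{Serfling}
Serfling, R.~J. (1980). \emph{Approximation Theorems of Mathematical Statistics}. Wiley, New York.

\bibitem[Xia et~al.(2024)]{Xia}
Xia, L., Cao, R., Du, J. and Dai, J. (2024). Consistent complete independence test in high dimensions based on Chatterjee correlation coefficient. arXiv:2409.10315.

\bibitem[Yao et~al.(2018)]{YZS}
Yao, S., Zhang, X. and Shao, X. (2018). Testing mutual independence in high dimension via distance covariance. \emph{J.\ R.\ Stat.\ Soc.\ Ser.\ B} 80, 455--480.

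\bibitem[Zhao et~al.(2026)]{ZWF}
Zhao, P., Wang, H. and Feng, L. (2026). Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380.

\bibitem[Zhou(2007)]{Zhou}
Zhou, W. (2007). Asymptotic distribution of the largest off-diagonal entry of correlation matrices. \emph{Trans.\ Amer.\ Math.\ Soc.} 359, 5345--5363.

\end{thebibliography}

\end{document}
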